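\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Mod-$p$ Poincar\'e Duality from Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zavyalov and Mann that smooth proper
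rigid-analytic spaces in mixed characteristic $(0,p)$ satisfy Poincar\'e Duality
with $\F_p$-coefficients. The trace map is obtained from the straight-line
homotopy between two \'etale charts. The K\"unneth formula is deduced from the
statement of Scholze's finiteness theorem. Beyond that statement, the proof uses
only the foundations of analytic spaces and their \'etale cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical overview}

Poincar\'e Duality for the \'etale cohomology of a smooth proper variety holds
with $\F_\ell$-coefficients whenever $\ell$ is invertible in the ground field
\cite[Exp.~XVIII]{SGA4}. V.\,Berkovich \cite[Theorem 7.3.1]{Ber93} and R.\,Huber
\cite[Theorem 7.5.3]{Hub96} proved its non-archimedean analogue for $\ell$
invertible in the \emph{residue} field. Their theorems are local in nature, and
the local statements are false when $\ell$ is the residue characteristic $p$. The
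starting point for that case is the following result of P.\,Scholze.

\begin{thm}[{\cite[Theorem 1.1]{Sch13}}]\label{thm:finite}
Let $C$ be a complete algebraically closed extension of $\Q_p$. For every smooth
proper rigid-analytic $C$-space $X$ and every $n$, the group
$\rH^n_\et(X,\F_p)$ is finite.
\end{thm}

Scholze asked whether these groups satisfy duality. They do, and the purpose of
this paper is to give a simple proof.

\begin{thm}[{\cite[Theorem 1.1.4]{Zav21}}]\label{thm:main}
Let $K$ be a non-archimedean field of mixed characteristic $(0,p)$ with completed
algebraic closure $C$. Every smooth proper rigid-analytic $K$-space $X$ of pure
dimension $d$ carries a Galois-equivariant trace map
$t_X\colon \rH^{2d}_\et(X_C,\F_p(d))\to\F_p$ for which the pairings
\[
\rH^i_\et(X_C,\F_p)\otimes_{\F_p}\rH^{2d-i}_\et(X_C,\F_p(d))
\xrightarrow{\ \cup\ }\rH^{2d}_\et(X_C,\F_p(d))\xrightarrow{\ t_X\ }\F_p
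\]
are perfect for all $i$.
\end{thm}

Theorem~\ref{thm:main} was announced by O.\,Gabber. B.\,Zavyalov \cite{Zav21}
proved it by means of almost Grothendieck duality on formal models and local
uniformization. L.\,Mann \cite{Man22} proved it by constructing a six-functor
formalism for solid almost $\mathcal O^+/p$-modules; see also \cite{Zav23}.

The simplest earlier proof known to us, and the closest to ours, is due to
S.\,Li, E.\,Reinecke and B.\,Zavyalov \cite{LRZ24} (see \cite{LNRZ26} for a
sequel). They derive duality formally from a trace map, a K\"unneth formula and
a class of the diagonal, in the manner familiar from topology
\cite[\S11]{MS74}. We keep this last step. The substance of their proof lies in
the three ingredients:
\begin{itemize}
\item The trace is constructed by a d\'evissage to curves and a delicate study of
analytic curves. Berkovich's earlier trace \cite[Theorem 7.2.1]{Ber93}, which is
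the one used in \cite{Zav21}, also rests on the theory of curves.
\item The K\"unneth formula is obtained from perfectoid methods, through
\cite[Lemma 3.25]{BH22}.
\item The class of the diagonal comes from a general theory of cycle classes,
which must then be shown to be compatible with a relative trace.
\end{itemize}
We replace each of these by an argument of at most a page. In particular, we do
not quote any analytic trace map, K\"unneth formula or purity theorem, nor the
Primitive Comparison Theorem. Perfectoid spaces enter only through the proof of
Theorem~\ref{thm:finite}. On the other hand, \cite{LRZ24} also treats relative
and singular situations, about which we say nothing.

\subsection{Main steps of our proof}

\begin{enumerate}[itemsep=0.4em]
\item (Section~\ref{sec:trace}) An \'etale map $f\colon U\to\A^d$ induces a trace
on $\rH^{2d}_c(U)$. Two such maps $f,g$ are joined by the family $(1-s)f+sg$. For
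all but finitely many $s$, this map is \'etale away from a hypersurface, and
removing a hypersurface does not change $\rH^{2d}_c$. So the trace of a fixed
class is a locally constant function of $s$, hence constant. The local traces
therefore glue. (A connectedness argument for \emph{linear} changes of
coordinates appears in \cite[Exp.~XVIII, \S2]{SGA4}.)

\item (Section~\ref{sec:kunneth}) The K\"unneth formula amounts to the invariance
of $\rH^*(X)$ under extension of $C$. By Theorem~\ref{thm:finite}, the cohomology
stops growing over a large enough field. Over that field, every connected family
of classes is constant, and this shows that the cohomology never grew.

\item (Section~\ref{sec:diagonal}) The K\"unneth formula for $\PP^1$ shows that
cohomology with support in the diagonal forms a local system of rank one. The
trace trivializes it, and we \emph{define} the class of the diagonal as the
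section of trace $1$. No compatibility is left to check.

\item (Section~\ref{sec:duality}) Duality follows by linear algebra.
\end{enumerate}

\subsection{Conventions}\label{sec:conventions}

The letter $C$ always denotes a complete algebraically closed extension of
$\Q_p$. A \emph{space} over $C$ is a good, separated, strictly $C$-analytic
Berkovich space, and $\A^d$, $\PP^1$ denote analytifications. Cohomology is
\'etale cohomology. A smooth proper rigid-analytic space may be regarded as a
smooth proper space in this sense without changing its cohomology; see
Appendix~\ref{app}. For a point $y$ of a space, $C_y$ is the completed algebraic
closure of $\mathcal H(y)$.

The words \emph{\'etale} and \emph{smooth} have the meaning of \cite[\S3]{Ber93},
so they include having no boundary. A smooth space of pure dimension $d$ is
covered by \emph{charts}, that is, open subsets $U$ with an \'etale map
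$f\colon U\to\A^d$. A map between two such spaces is \'etale exactly where its
Jacobian is non-zero. Every non-empty space has a $C$-point, and an \'etale map is
an open immersion near each $C$-point.

We use the formal properties of cohomology with supports from
\cite[\S5]{Ber93}: excision, the long exact sequences of an open subset and its
complement, and the adjunction $(f_!,f^*)$ for \'etale $f$. Apart from these and
Theorem~\ref{thm:finite}, we need the following five facts. None of them requires
the torsion to be prime to $p$.

\begin{enumerate}[label=(F\arabic*),itemsep=0.3em]
\item\label{F:fiber} For a morphism $q\colon W\to Y$, an abelian sheaf
$\mathcal F$ on $W$ and $y\in Y$, the geometric stalk of $\rR^nq_!\mathcal F$ at
$y$ is $\rH^n_c(W_y\widehat\otimes C_y,\mathcal F)$
\cite[Theorem 5.3.1]{Ber93}.

\item\label{F:dim} If the fibers of $q$ have dimension $\le e$ and $\mathcal F$
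is torsion, then $\rR^nq_!\mathcal F=0$ for $n>2e$
\cite[Corollary 5.3.8]{Ber93}.

\item\label{F:gaga} For a separated morphism $q$ of finite type $C$-schemes, the
functors $\rR^nq_!$ on torsion sheaves commute with analytification
\cite[\S7.1]{Ber93}. We need this only for $\PP^1$ and for relative affine
spaces.

\item\label{F:conn} A connected space over $C$ stays connected over every complete
extension of $C$ \cite[Th\'eor\`eme 7.14]{Duc09}.

\item\label{F:limit} Let $X$ be proper over $C$, and let
$C\subset C_0\subset C_1\subset\cdots$ be complete algebraically closed fields
with completed union $C_\infty$. Then
$\rH^n(X_{C_\infty},\F_p)=\colim_m\rH^n(X_{C_m},\F_p)$
\cite[Corollary 2.4.6]{Hub96}; see Appendix~\ref{app}.
\end{enumerate}

\section{The Trace Map}\label{sec:trace}

In this section $\Lambda=\Z/N\Z$ for an integer $N\ge1$, and
$\Lambda(d)=\mu_N^{\otimes d}$. We first define the trace on a chart and then
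glue.

\subsection{Independence of the chart}

By \ref{F:gaga}, the algebraic trace of affine space gives an isomorphism
$t_{\A^d}\colon\rH^{2d}_c(\A^d,\Lambda(d))\to\Lambda$. For an \'etale map
$f\colon U\to V$, we write $f_*$ for the map
$\rH^{*}_c(U,\Lambda(d))\to\rH^{*}_c(V,\Lambda(d))$ induced by the counit
$f_!f^*\to\mathrm{id}$. These maps are compatible with composition.

\begin{defn}
The \emph{trace of an \'etale map} $f\colon U\to\A^d$ is
\[
t_f=t_{\A^d}\circ f_*\colon\rH^{2d}_c(U,\Lambda(d))\to\Lambda .
\]
\end{defn}

\begin{prop}\label{prop:homotopy}
Any two \'etale maps $f,g\colon U\to\A^d$ satisfy $t_f=t_g$.
\end{prop}

\begin{proof}
Compactly supported cohomology is a direct sum over connected components, so we
may assume that $U$ is connected. Fix $u_0\in U(C)$.

\smallskip
\emph{Step 1. The family.} Let $J(s,u)$ be the Jacobian determinant of
$u\mapsto(1-s)f(u)+sg(u)$ with respect to the coordinates $f$. It is a polynomial
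in $s$ with coefficients in $\mathcal O(U)$, and $J(0,-)$ and $J(1,-)$ vanish
nowhere. Let $S\subset\A^1$ be the complement of the finitely many roots of
$J(s,u_0)\in C[s]$. Then $S$ is connected and contains $0$ and $1$.

Let $q\colon S\times U\to S$ be the projection, $Z\subset S\times U$ the zero
locus of $J$, and $W$ its complement. The $S$-morphism
\[
F\colon W\to S\times\A^d,\qquad (s,u)\mapsto\bigl(s,(1-s)f(u)+sg(u)\bigr)
\]
is \'etale. Its fibers over $0$ and $1$ are $f\colon U\to\A^d$ and
$g\colon U\to\A^d$.

\smallskip
\emph{Step 2. The trace in the family.} Let $s$ be any point of $S$. The space
$U_{C_s}$ is smooth, and connected by \ref{F:conn}, so it is irreducible. The
function $J(s,-)$ on it is non-zero at $u_0$. Hence all fibers of $Z\to S$ have
dimension $\le d-1$. By \ref{F:dim}, the outer terms of the exact sequence
\[
\rR^{2d-1}(q|_Z)_!\Lambda(d)\to\rR^{2d}(q|_W)_!\Lambda(d)\to
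\rR^{2d}q_!\Lambda(d)\to\rR^{2d}(q|_Z)_!\Lambda(d)
\]
vanish. We obtain a map of sheaves on $S$,
\[
\tau\colon\rR^{2d}q_!\Lambda(d)\xleftarrow{\ \sim\ }\rR^{2d}(q|_W)_!\Lambda(d)
\longrightarrow\rR^{2d}\pr_!\Lambda(d)\xrightarrow{\ \sim\ }\Lambda_S .
\]
Here $\pr\colon S\times\A^d\to S$ is the projection, the middle arrow is induced
by the counit of $F$, and the last arrow is the algebraic trace \ref{F:gaga}.
Under \ref{F:fiber}, the stalks of $\tau$ at $0$ and $1$ are $t_f$ and $t_g$.

\smallskip
\emph{Step 3. Conclusion.} A class $\alpha\in\rH^{2d}_c(U,\Lambda(d))$ comes from
a class with support in a compact set $B\subset U$. The pullback of the latter to
$S\times U$ has support in the preimage of $B$, which is topologically proper over
$S$. It therefore defines a global section $\widetilde\alpha$ of
$\rR^{2d}q_!\Lambda(d)$ whose stalk at every $C$-point is $\alpha$. The locally
constant function $\tau(\widetilde\alpha)$ on the connected space $S$ takes the
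value $t_f(\alpha)$ at $0$ and the value $t_g(\alpha)$ at $1$.
\end{proof}

\subsection{Construction of the trace}

\begin{thm}\label{thm:trace}
Let $X$ be a smooth proper space of pure dimension $d$ over $C$. There is a unique
homomorphism $t_X\colon\rH^{2d}(X,\Lambda(d))\to\Lambda$ that induces $t_f$ on
$\rH^{2d}_c(U,\Lambda(d))$ for every chart $(U,f)$. If $C$ is the completed
algebraic closure of $K$ and $X$ is obtained by base change from $K$, then $t_X$
is Galois-equivariant.
\end{thm}

\begin{proof}
Cover $X$ by finitely many charts $(U_i,f_i)$. Write $\Lambda_U$ for the extension
by zero of the constant sheaf on an open set $U$. The sequence
\[
\bigoplus_{i,j}\Lambda_{U_i\cap U_j}\to\bigoplus_i\Lambda_{U_i}\to\Lambda_X\to0
\]
is exact on stalks, and $\rH^{2d}_c(X,-)=\rH^{2d}(X,-)$ is right exact by
\ref{F:dim}. Thus
\[
\bigoplus_{i,j}\rH^{2d}_c(U_i\cap U_j,\Lambda(d))\to
\bigoplus_i\rH^{2d}_c(U_i,\Lambda(d))\to\rH^{2d}(X,\Lambda(d))\to0
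\]
is exact. By Proposition~\ref{prop:homotopy}, the map $\sum_it_{f_i}$ kills the
image of the first arrow. So it factors through a unique $t_X$.

Let $(U,f)$ be another chart. For the same reason, $\rH^{2d}_c(U,\Lambda(d))$ is
generated by the images of the groups $\rH^{2d}_c(U\cap U_i,\Lambda(d))$. On
these, $t_X$ and $t_f$ agree by Proposition~\ref{prop:homotopy}.

Finally, an element $\sigma$ of the Galois group acts semilinearly on $X$ and on
$\A^d$, and it carries a chart $(U,f)$ to the chart
$(\sigma U,\sigma f\sigma^{-1})$. The algebraic trace $t_{\A^d}$ is
$\sigma$-invariant. Hence $t_X\circ\sigma$ has the property that characterizes
$t_X$.
\end{proof}

\begin{rmk}
The traces of \cite{Ber93} and \cite{LRZ24} also have this property (see
\cite[Theorem 1.2.1]{LRZ24}). So $t_X$ is the same map as in \cite{Zav21}. We do
not use this.
\end{rmk}

\section{The K\"unneth Formula}\label{sec:kunneth}

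From now on $\Lambda=\F_p$, and we omit these coefficients from the notation. In
this section $X$ is a smooth proper space over $C$. Our aim is to compute
$\rH^*(Y\times X)$ for a smooth space $Y$.

\subsection{Extension of the ground field}

Let $C'$ be a complete algebraically closed extension of $C$. We call an extension
of $C'$ \emph{elementary} if it has the form $C'_y$ for a point $y$ of a smooth
$C'$-space $Y$. Applied to the proper map $Y\times X_{C'}\to Y$, fact
\ref{F:fiber} says that restriction gives an isomorphism
\begin{equation}\label{eq:stalk}
\colim_V\rH^n(V\times X_{C'})\xrightarrow{\ \sim\ }\rH^n(X_{C'_y}).
\end{equation}
Here $V$ runs over the connected spaces that are \'etale over $Y$ and are equipped
with a $C'_y$-point lifting $y$.

\begin{prop}\label{prop:invariance}
For every elementary extension $C_y$ of $C$ and every $n$, the map
$\rH^n(X)\to\rH^n(X_{C_y})$ is bijective.
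\end{prop}

\begin{proof}
Fix $n$. All fields in this proof are complete algebraically closed extensions of
$C$, and we put $H(C')=\rH^n(X_{C'})$. Call $C'$ \emph{stable} if
$H(C')\to H(C'')$ is bijective for every elementary extension $C''$ of $C'$. We
must show that $C$ is stable.

\smallskip
\emph{Step 1. For every elementary extension $C'_y$ of any $C'$, the map
$H(C')\to H(C'_y)$ is injective.} By \eqref{eq:stalk}, a class $\alpha$ in the
kernel pulls back to zero on $V\times X_{C'}$ for some non-empty $V$. Restricting
to the fiber over a point of $V(C')$ gives $\alpha=0$.

\smallskip
\emph{Step 2. Every $C'$ has a stable extension $C''$ such that
$H(C')\to H(C'')$ is injective.} Put $C_0=C'$. If $C_m$ is not stable, Step~1
provides an elementary extension $C_{m+1}$ for which $H(C_m)\to H(C_{m+1})$ is
injective but not surjective. Suppose that this process never stops. The completed
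union $C_\infty$ of the $C_m$ is algebraically closed, and $H(C_\infty)$ is
infinite by \ref{F:limit}. This contradicts Theorem~\ref{thm:finite}. So some
$C_m$ is stable, and we take $C''=C_m$.

\smallskip
\emph{Step 3. The map $H(C)\to H(C_y)$ is surjective.} Let $\alpha\in H(C_y)$. By
\eqref{eq:stalk}, there are a connected smooth $C$-space $V$, a point
$w\in V(C_y)$ and a class $\widetilde\alpha\in\rH^n(V\times X)$ whose restriction
over $w$ is $\alpha$. Choose $v\in V(C)$, and let $\beta\in H(C)$ be the
restriction of $\widetilde\alpha$ over $v$.

By Step~2, there is a stable extension $C''$ of $C_y$ such that
$H(C_y)\to H(C'')$ is injective. Let
$q\colon V_{C''}\times X_{C''}\to V_{C''}$ be the projection. By stability and
\ref{F:fiber}, the natural map from the constant sheaf $H(C'')$ to
$\rR^nq_*\Lambda$ is an isomorphism. Since $V_{C''}$ is connected by
\ref{F:conn}, the section of this sheaf defined by $\widetilde\alpha$ has the same
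value at the $C''$-points $w$ and $v$. Thus $\alpha$ and $\beta$ have the same
image in $H(C'')$. By injectivity, $\alpha$ is the image of $\beta$.
\end{proof}

\subsection{Cohomology of a product}

We write $a\times b=\pr_1^*a\cup\pr_2^*b$.

\begin{cor}\label{cor:kunneth}
Let $Y$ be a smooth space over $C$, and let $q\colon Y\times X\to Y$ be the
projection. Then $\rR^nq_*\Lambda$ is the constant sheaf $\rH^n(X)$, and
$a\otimes b\mapsto a\times b$ is an isomorphism
\[
\rH^*(Y)\otimes_\Lambda\rH^*(X)\xrightarrow{\ \sim\ }\rH^*(Y\times X).
\]
\end{cor}

\begin{proof}
Choose a basis $(b_k)$ of $\rH^*(X)$ with $b_k$ of degree $n_k$. It is finite by
Theorem~\ref{thm:finite} and \ref{F:dim}. The classes $\pr_2^*b_k$ define a
morphism $\bigoplus_k\Lambda_Y[-n_k]\to\rR q_*\Lambda$. It is an isomorphism on
stalks by \ref{F:fiber} and Proposition~\ref{prop:invariance}. Taking cohomology
sheaves gives the first claim, and taking $\rH^*(Y,-)$ gives the second.
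\end{proof}

\section{The Class of the Diagonal}\label{sec:diagonal}

We now choose a primitive $p$-th root of unity in $C$ and use it to suppress Tate
twists. For $z\in\A^d(C)$, let $\theta_z\in\rH^{2d}_{\{z\}}(\A^d)$ be the
analytification of the algebraic class of the point $z$. Its image in
$\rH^{2d}_c(\A^d)$ has trace $1$.

\subsection{Cohomology supported on a zero section}

Lemmas~\ref{lemma:line} and~\ref{lemma:purity} below are known; see \cite{Ber95}
and \cite[\S\S3.8--3.9]{Hub96}. We prove them because they follow quickly from
Corollary~\ref{cor:kunneth} for $X=\PP^1$, by a rigidity argument in the style of
\cite{Sus83}.

\begin{lemma}\label{lemma:support}
Let $i\colon Z\to W$ be a closed immersion and $\theta\in\rH^m_Z(W)$. For
$\alpha\in\rH^n(W)$, the class $\theta\cup\alpha\in\rH^{m+n}_Z(W)$ depends only on
$i^*\alpha$.
\end{lemma}

\begin{proof}
View $\theta$ as a morphism $i_*\Lambda\to\Lambda[m]$ and $\alpha$ as a morphism
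$\Lambda\to\Lambda[n]$. Then $\theta\cup\alpha$ is the composition of
$\mathrm{id}_{i_*\Lambda}\otimes\alpha=i_*i^*\alpha$ with $\theta[n]$.
\end{proof}

By \ref{F:gaga}, $\rH^*(\PP^1)$ has the basis $1,h$, where $h\in\rH^2(\PP^1)$ is
the image of $\theta_0$.

\begin{lemma}\label{lemma:line}
For a smooth space $Y$, the projection $q\colon Y\times\A^1\to Y$ induces an
isomorphism $\rH^*(Y)\to\rH^*(Y\times\A^1)$.
\end{lemma}

\begin{proof}
Let $i_0,i_1$ be the sections of $q$ at $0$ and $1$. We first show that
$i_0^*=i_1^*$. The classes $\theta_0$ and $\theta_1$ agree in $\rH^2_c(\A^1)$, so
they have a common image $\theta\in\rH^2_B(\A^1)$ for a large closed disc $B$.
Consider the map
\[
\lambda\colon\rH^n(Y\times\A^1)\xrightarrow{\ \pr_2^*\theta\,\cup\,-\ }
\rH^{n+2}_{Y\times B}(Y\times\A^1)=\rH^{n+2}_{Y\times B}(Y\times\PP^1)
\to\rH^{n+2}(Y\times\PP^1).
\]
For $s\in\{0,1\}$, the class $\pr_2^*\theta$ comes from a class with support in
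$Y\times\{s\}$. So Lemma~\ref{lemma:support} gives
\[
\lambda(\alpha)=\lambda(q^*i_s^*\alpha)=i_s^*\alpha\times h .
\]
Hence $i_0^*\alpha=i_1^*\alpha$ by Corollary~\ref{cor:kunneth}.

Apply this with $Y\times\A^1$ in place of $Y$, to the pullback of
$\alpha\in\rH^n(Y\times\A^1)$ along $(y,z,s)\mapsto(y,sz)$. We get
$q^*i_0^*\alpha=\alpha$. As $i_0^*q^*=\mathrm{id}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:purity}
Let $Y$ be a smooth space and $i\colon Y\to Y\times\A^d$ the zero section. Then
$\rR i^!\Lambda\simeq\Lambda[-2d]$.
\end{lemma}

\begin{proof}
Factoring $i$ through the spaces $Y\times\A^k$, we may assume that $d=1$. By
Corollary~\ref{cor:kunneth} and Lemma~\ref{lemma:line}, the restriction map
\[
\rH^n(Y\times\PP^1)\to\rH^n\bigl(Y\times(\PP^1\smallsetminus\{0\})\bigr)
\]
is surjective with kernel $\rH^{n-2}(Y)\times h$, for every $n$. The long exact
sequence and excision then show that $a\mapsto a\times\theta_0$ is an isomorphism
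$\rH^{n-2}(Y)\to\rH^n_{Y\times\{0\}}(Y\times\A^1)$. The same holds for every space
\'etale over $Y$. So the morphism $\Lambda[-2]\to\rR i^!\Lambda$ defined by
$\pr_2^*\theta_0$ is an isomorphism.
\end{proof}

\subsection{Construction of the class}

\begin{prop}\label{prop:diagonal}
Let $X$ be a smooth proper space of pure dimension $d$ over $C$, with diagonal
$\Delta\colon X\to X\times X$. There is a class
$\delta\in\rH^{2d}_{\Delta(X)}(X\times X)$ such that
$t_X(\delta|_{\{x\}\times X})=1$ for every $x\in X(C)$.
\end{prop}

\begin{proof}
\emph{Step 1. We have $\rR\Delta^!\Lambda\simeq L[-2d]$ for a local system $L$ of
rank one.} Let $(U,f)$ be a chart. The map
\[
U\times U\to U\times\A^d,\qquad(u,u')\mapsto\bigl(u,f(u')-f(u)\bigr)
\]
is \'etale. The preimage of the zero section is $U\times_{\A^d}U$, in which
$\Delta(U)$ is open because $f$ is \'etale. Remove the rest of this preimage from
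$U\times U$. What remains is an open neighborhood $W$ of $\Delta(U)$ with an
\'etale map $\Phi\colon W\to U\times\A^d$ such that
$\Phi^{-1}(U\times\{0\})=\Delta(U)$. The claim follows from
Lemma~\ref{lemma:purity}, since $\rR i^!$ commutes with \'etale pullback. In
particular, $L(U)=\rH^{2d}_{\Delta(U)}(U\times X)$ for every open $U\subset X$.

\smallskip
\emph{Step 2. The trace trivializes $L$.} Forgetting supports and using
Corollary~\ref{cor:kunneth}, we get a map of sheaves on $X$,
\[
\rho\colon L\to\rR^{2d}\pr_{1,*}\Lambda=\underline{\rH^{2d}(X)}
\xrightarrow{\ t_X\ }\Lambda .
\]
For $\gamma\in L(U)$, the locally constant function $\rho(\gamma)$ has the value
$t_X(\gamma|_{\{x\}\times X})$ at $x\in U(C)$.

In the notation of Step~1, take
\[
\gamma=\Phi^*\pr_2^*\theta_0\in\rH^{2d}_{\Delta(U)}(W)=L(U).
\]
For $x\in U(C)$, the chart $g=f-f(x)$ is an open immersion on a small neighborhood
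of $x$. The class $\gamma|_{\{x\}\times X}\in\rH^{2d}_{\{x\}}(X)$ restricts to
$g^*\theta_0$ on this neighborhood. Computing $t_X$ in this chart gives
$\rho(\gamma)(x)=t_{\A^d}(\theta_0)=1$. Every component of $U$ has a $C$-point, so
$\rho(\gamma)=1$.

Thus $\rho$ is a surjection between local systems of rank one, hence an
isomorphism. We put $\delta=\rho^{-1}(1)\in L(X)$.
\end{proof}

\section{Global Duality}\label{sec:duality}

\subsection{Poincar\'e Duality for \texorpdfstring{$\F_p$}{Fp}-coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:trace} provides the Galois-equivariant trace. To prove that the
pairing is perfect, we may replace $X$ by $X_C$ and suppress twists. Extend $t_X$
by zero to a linear form $t$ on $\rH^*(X)$. By Corollary~\ref{cor:kunneth}, there
is a linear map
\[
T\colon\rH^*(X\times X)\to\rH^*(X),\qquad T(a\times b)=t(b)\,a .
\]
By the same corollary, the image in $\rH^{2d}(X\times X)$ of the class from
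Proposition~\ref{prop:diagonal} can be written as $\delta=\sum_ka_k\times b_k$,
with $\deg a_k+\deg b_k=2d$. The element $T(\delta)$ lies in $\rH^0(X)$, and its
value at $x\in X(C)$ is $t_X(\delta|_{\{x\}\times X})=1$. Hence $T(\delta)=1$.

Let $a\in\rH^i(X)$. The classes $\pr_1^*a$ and $\pr_2^*a$ agree on the diagonal,
and $\delta$ has even degree. So Lemma~\ref{lemma:support} gives
$\pr_1^*a\cup\delta=\delta\cup\pr_2^*a$. Applying $T$, we find
\[
a=a\cup T(\delta)=T(\pr_1^*a\cup\delta)=T(\delta\cup\pr_2^*a)
=\sum_kt(b_k\cup a)\,a_k .
\]
If $a$ pairs to zero with $\rH^{2d-i}(X)$, then every coefficient
$t(b_k\cup a)=\pm t(a\cup b_k)$ vanishes, and so $a=0$. Thus the map
$\rH^i(X)\to\rH^{2d-i}(X)^\vee$ is injective for every integer $i$. These vector
spaces are finite-dimensional, so comparing $i$ with $2d-i$ shows that the map is
bijective.
\end{proof}

\subsection{Poincar\'e Duality for other coefficients}

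The remaining duality statements of \cite{Zav21} for \'etale coefficients are
formal consequences of Theorem~\ref{thm:main}. We recall the standard argument;
compare \cite[\S\S5.4--5.5]{Zav21}.

\begin{cor}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Let $M$ be a locally constant sheaf of finite $\Z/p^n\Z$-modules on $X$, with
dual $M^\vee$. The trace induces perfect Galois-equivariant pairings
\[
\rH^i(X_C,M)\otimes\rH^{2d-i}(X_C,M^\vee(d))\to\Z/p^n\Z .
\]
\item For $R=\Z_p$ or $\Q_p$, the trace induces a Galois-equivariant isomorphism
\[
\rR\Gamma(X_C,R)\simeq\rR\Hom_R\bigl(\rR\Gamma(X_C,R(d)),R[-2d]\bigr).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Equivariance follows from Theorem~\ref{thm:trace}, so we may assume that $K=C$ and
that $X$ is connected. The traces commute with the inclusions and projections
between the groups $\Z/p^n\Z$, and $t_{X'}=t_X\circ\pi_*$ for a finite \'etale map
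$\pi\colon X'\to X$. Both facts are clear on charts.

(1) The ring $\Z/p^n\Z$ is self-injective. So, by the five lemma, the sheaves for
which duality holds in all degrees are closed under extensions. They are also
closed under direct summands, and they include $\F_p$. Let $\pi\colon X'\to X$ be
the cover attached to a Sylow $p$-subgroup of the monodromy group of $M$. Then
$\pi^*M$ is an iterated extension of copies of $\F_p$. Duality therefore holds for
$\pi^*M$ on $X'$, or equivalently for $\pi_*\pi^*M$ on $X$. As $\deg\pi$ is prime
to $p$, the sheaf $M$ is a direct summand of $\pi_*\pi^*M$.

(2) For each $m$, the complex
$\rR\Gamma(X,\Z_p(m))=\rR\lim_n\rR\Gamma(X,\Z/p^n\Z(m))$ is derived $p$-complete
with reduction $\rR\Gamma(X,\F_p(m))$. Hence it is perfect and lies in degrees
$\le2d$, and the limit of the traces defines the duality morphism. This morphism is
an isomorphism modulo $p$, hence an isomorphism. Inverting $p$ gives the case of
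$\Q_p$.
\end{proof}

\appendix

\section{Adic Spaces and Berkovich Spaces}\label{app}

Theorems~\ref{thm:finite} and~\ref{thm:main} concern rigid-analytic spaces, viewed
as adic spaces. We record the references for the change of language made in
Section~\ref{sec:conventions}.

A proper rigid-analytic space $X$ has an associated compact strictly analytic
Berkovich space $X^{\mathrm B}$ \cite[\S8.3]{Hub96}. This space is proper by
\cite[Remark 1.3.18]{Hub96} and \cite[Corollary 4.4]{Tem00}. In particular it is
good, separated and without boundary. If $X$ is smooth, then $X^{\mathrm B}$ is
quasi-smooth and without boundary, hence smooth \cite[Corollary 5.4.8]{Duc18}.
Pullback along the natural morphism of \'etale topoi identifies the cohomology of
$X^{\mathrm B}$ with that of $X$, for finite locally constant coefficients
\cite[Theorem 8.3.5 and Proposition 8.3.6]{Hub96}. Being a natural pullback map,
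this identification respects cup products, extension of the ground field and the
Galois action.

It also allows us to check \ref{F:limit} on adic spaces. Over an open affinoid of
$X$, the Huber pair of $X_{C_\infty}$ is the completed colimit of the Huber pairs
of the $X_{C_m}$. Thus $X_{C_\infty}\sim\lim_mX_{C_m}$ in the sense of
\cite[Definition 2.4.2]{Hub96}. All these spaces are quasi-compact and
quasi-separated, and \cite[Corollary 2.4.6]{Hub96} states that \'etale cohomology
takes such a limit to a colimit.

\begin{thebibliography}{LNRZ26}

\bibitem[Ber93]{Ber93} V.\,G. Berkovich, \emph{\'Etale cohomology for
non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[Ber95]{Ber95} V.\,G. Berkovich, \emph{On the comparison theorem for
\'etale cohomology of non-Archimedean analytic spaces}, Israel J. Math.
\textbf{92} (1995), 45--59.

\bibitem[BH22]{BH22} B. Bhatt and D. Hansen, \emph{The six functors for
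Zariski-constructible sheaves in rigid geometry}, Compos. Math. \textbf{158}
(2022), 437--482.

\bibitem[Duc09]{Duc09} A. Ducros, \emph{Les espaces de Berkovich sont excellents},
Ann. Inst. Fourier \textbf{59} (2009), 1443--1552.

\bibitem[Duc18]{Duc18} A. Ducros, \emph{Families of Berkovich spaces},
Ast\'erisque \textbf{400} (2018).

\bibitem[Hub96]{Hub96} R. Huber, \emph{\'Etale cohomology of rigid analytic
varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[LNRZ26]{LNRZ26} S. Li, W. Nizio{\l}, E. Reinecke and B. Zavyalov,
\emph{Poincar\'e duality for pro-\'etale $\Q_p$-local systems}, arXiv:2609.12110.

\bibitem[LRZ24]{LRZ24} S. Li, E. Reinecke and B. Zavyalov, \emph{Relative
Poincar\'e duality in nonarchimedean geometry}, arXiv:2410.08200.

\bibitem[Man22]{Man22} L. Mann, \emph{A $p$-adic 6-functor formalism in
rigid-analytic geometry}, arXiv:2206.02022.

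\bibitem[MS74]{MS74} J. Milnor and J. Stasheff, \emph{Characteristic classes},
Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem[Sch13]{Sch13} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic
varieties}, Forum Math. Pi \textbf{1} (2013), e1.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie
des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math.
305, Springer, 1973.

\bibitem[Sus83]{Sus83} A. Suslin, \emph{On the $K$-theory of algebraically closed
fields}, Invent. Math. \textbf{73} (1983), 241--245.

\bibitem[Tem00]{Tem00} M. Temkin, \emph{On local properties of non-Archimedean
analytic spaces}, Math. Ann. \textbf{318} (2000), 585--607.

\bibitem[Zav21]{Zav21} B. Zavyalov, \emph{Mod-$p$ Poincar\'e duality in $p$-adic
analytic geometry}, arXiv:2111.01830.

\bibitem[Zav23]{Zav23} B. Zavyalov, \emph{Poincar\'e duality in abstract 6-functor
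formalisms}, arXiv:2301.03821.

\end{thebibliography}

\end{document}
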